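\documentclass[a4paper]{article}
\usepackage{theorem,amsmath,amssymb}
\usepackage[small]{titlesec}

\theoremstyle{change} \allowdisplaybreaks

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\OF}{\mathfrak{o}}
\newcommand{\p}{\mathfrak{p}}
\renewcommand{\P}{\mathfrak{P}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\mat}[4]{{\setlength{\arraycolsep}{1mm}\left[
\begin{array}{cc}#1&#2\\#3&#4\end{array}\right]}}
\newcommand{\qed}{\hspace*{\fill}\rule{1ex}{1ex}}
\renewcommand{\labelenumi}{\roman{enumi})}

\newtheorem{theorem}{Theorem.}[section]
\newtheorem{lemma}[theorem]{Lemma.}
\newtheorem{proposition}[theorem]{Proposition.}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
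{\Large A short evaluation of the $\GSp_4\times\GL_2$ zeta integral\\[0.5ex]
for high $\GL_2$ conductor}

\vspace{4ex}
\begin{minipage}{0.9\textwidth}
{\small {\sc Abstract.} Pitale and Schmidt \cite{PS2} evaluated Furusawa's local zeta integral for $\GSp_4\times\GL_2$ when the $\GSp_4$ representation is unramified and the $\GL_2$ representation has unramified central character and conductor $\p^n$, $n\geq2$. We give a short proof of their formula, for the same vectors and under the same hypotheses. It rests on the fact that the principal congruence subgroups of levels $\p$ and $\p^{n-1}$ commute modulo $\p^n$. An average over $\GSp_4(\OF)$ then reduces the integral to the volume of a single compact set.}
\end{minipage}
\end{center}

\section{Introduction}
To a pair of cuspidal automorphic representations, $\pi$ of $\GSp_4$ and $\tau$ of $\GL_2$, one attaches an $L$-function $L(s,\pi\times\tau)$ of degree eight. Furusawa \cite{Fu} found an integral representation for it which uses a Bessel model of $\pi$, and which therefore applies to holomorphic Siegel modular forms. Applications to special values and to functorial transfer call for the local integrals at the places where $\tau$ ramifies.

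From now on $\pi$ and $\tau$ denote local representations, with $\pi$ unramified and $\tau$ of conductor $\p^n$ and with unramified central character. Furusawa treated $n=0$. Pitale and Schmidt treated $n=1$ in \cite{PS1} and $n\geq2$ in \cite{PS2}. Our purpose is to give a simpler proof of the main theorem of \cite{PS2}, which reads as follows.

\vspace{2ex}
{\bf Theorem 1.}
\emph{Let $F$ be a $p$-adic field whose residue field has $q$ elements. Let $\pi$ and $\tau$ be irreducible, admissible representations of $\GSp_4(F)$ and $\GL_2(F)$. Suppose that $\pi$ is unramified, and that $\tau$ is generic, with unramified central character and conductor $\p^n$, $n\geq2$. Then the integral (\ref{Zdef}), formed with the spherical Bessel function $B$ and the section $W^\#$ of (\ref{Wdef}), equals
$$
 Z(s)=\frac{q-1}{q^{3(n-1)}(q+1)(q^4-1)}\Big(1-\Big(\frac L\p\Big)q^{-1}\Big)q^n,
$$
where $L$ is the quadratic algebra attached to the Bessel model.}
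\vspace{2ex}

The integral is a sum of integrals over $K^H=\GSp_4(\OF)$, indexed by two integers $l$ and $m$. The proof in \cite{PS2} covers $K^H$ by eight families of double cosets, decides which of them meet the support of $W^\#$, finds the coincidences among these by matrix identities, and computes their volumes. At the end, newform theory shows that everything cancels or vanishes except for one term.

Pitale and Schmidt later gave a second treatment in \cite{PS3}; see also their work with Saha \cite{PSS}. It allows ramified central characters, which are not considered here, and it replaces $W^\#$ by a different, $K^H$-invariant section. The integration is then short, but the section must first be constructed. For this they determine the double cosets $P\backslash\GU(2,2)/K^H\Gamma(\P^r)$, where $P$ is the Klingen parabolic and $\Gamma(\P^r)$ a principal congruence subgroup, and develop a newform theory for the induced representation. Liu \cite{Liu} handles general local components with yet other sections, obtained from $\GU(3,3)$ by the doubling method.

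Our proof needs neither of these double coset classifications. The terms with $m\geq1$ all vanish because of one commutator congruence (Proposition \ref{vanishing}). For $m=0$, one row of a matrix shows that the integrand lives on a single double coset, where it is constant. The inert, ramified and split cases are treated together, and the classification of representations of $\GL_2(F)$ is not used.

Two ideas are borrowed. That a newform is killed by averaging down to a lower level goes back to Atkin and Lehner \cite{AL} and Casselman \cite{Ca}; it is also the source of the cancellation in Sect.\ 6 of \cite{PS2}. That one should work with a $K^H$-invariant section, to which only $m=0$ contributes, is the point of view of \cite{PS3}. What we add is the commutator argument, which applies the first idea before any cosets have been listed and so yields the second directly from $W^\#$. No result of \cite{PS2} or \cite{PS3} is used.

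Sections \ref{prelim-sec} and \ref{section-sec} contain the definitions needed to state the theorem. The proof consists of the averaging argument in Section \ref{average-sec} and one volume computation in Section \ref{volume-sec}, which are combined in Section \ref{main-sec}.

\section{Preliminaries}\label{prelim-sec}
Our setting is that of \cite{Fu}, \cite{PS1} and \cite{PS2}. Algebraic groups are identified with their $F$-points.
\begin{enumerate}
\item $F$ is a non-archimedean local field of characteristic zero, with integers $\OF$, maximal ideal $\p=\varpi\OF$, and $q=\#\OF/\p$. We fix a character $\psi$ of $F$ of conductor $\OF$.

\item Let $a,b\in\OF$ and $c\in\OF^\times$, with $d=b^2-4ac\neq0$. If $d$ is not a square, then $L=F(\sqrt d)$, and $d$ is required to generate the discriminant of $L/F$. If $d$ is a square, then it is required to be a unit, $L=F\oplus F$, and $\sqrt d$ stands for $(\sqrt d,-\sqrt d)$. Write $x\mapsto\bar x$ for the conjugation of $L/F$, write $\OF_L$ for the maximal order, and put $\P=\p\OF_L$. The symbol $\big(\frac L\p\big)$ is $-1$, $0$ or $1$ according as $L/F$ is inert, ramified or split. The element $\alpha=(b+\sqrt d)/(2c)$ satisfies $c\alpha^2-b\alpha+a=0$, and $(\alpha-\bar\alpha)^2=d/c^2$ generates the discriminant. Hence
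\begin{equation}\label{basis}
 \OF_L=\OF\oplus\OF\alpha=\OF\oplus\OF\bar\alpha.
\end{equation}

\item With $J=\mat{0}{1_2}{-1_2}{0}$, let
$$
 G=\{g\in\GL_4(L):\ {}^t\bar gJg=\mu(g)J,\ \mu(g)\in F^\times\}
$$
and $H=G\cap\GL_4(F)=\GSp_4(F)$. Put $K^G=G\cap\GL_4(\OF_L)$ and $K^H=H\cap K^G$.

\item The Klingen parabolic $P$ consists of the elements of $G$ with third row $(0,0,*,0)$. They have the shape
$$
 p=\begin{bmatrix}\zeta_p&*&*&*\\0&g_{11}&*&g_{12}\\0&0&*&0\\0&g_{21}&*&g_{22}\end{bmatrix},
 \qquad g_p:=\mat{g_{11}}{g_{12}}{g_{21}}{g_{22}}\in\GU(1,1;L),
$$
and $p\mapsto\zeta_p$, $p\mapsto g_p$ are homomorphisms. One has $\GU(1,1;L)=L^\times\GL_2(F)$; see \cite{PS1}, Lemma 2.1.1. We embed $\GL_2(F)$ in $P\cap H$ by
$$
 \iota(g)=\begin{bmatrix}1&&&\\&g_{11}&&g_{12}\\&&\det g&\\&g_{21}&&g_{22}\end{bmatrix}.
$$

\item For $\lambda=x+y\sqrt d/2\in L^\times$ with $x,y\in F$, and for symmetric $X\in M_2(F)$, put
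$$
 t(\lambda)=\mat{A}{0}{0}{\det(A)\,{}^t\!A^{-1}},\quad
 A=\mat{x+yb/2}{yc}{-ya}{x-yb/2},\quad
 u(X)=\mat{1_2}{X}{0}{1_2}.
$$
These elements form groups $T\cong L^\times$ and $U$, and $R=TU$ is the Bessel subgroup. For $m\geq0$ let
$$
 \eta_m=\begin{bmatrix}1&&&\\\alpha\varpi^m&1&&\\&&1&-\bar\alpha\varpi^m\\&&&1\end{bmatrix}\in K^G,
 \qquad\eta=\eta_0.
$$
The third row $v=(0,0,1,-\bar\alpha)$ of $\eta$ satisfies
\begin{equation}\label{eigenrow}
 v\,t(\lambda)=\bar\lambda\,v.
\end{equation}
In other words, the lower right block of $t(\lambda)$ is the matrix of multiplication by $\bar\lambda$ in the basis $1,-\bar\alpha$. By (\ref{basis}), the group $T(\OF):=T\cap K^H$ equals $t(\OF_L^\times)$.

\item Let $h(l,m)=\diag(\varpi^{2m+l},\varpi^{m+l},1,\varpi^m)\in P\cap H$. Then
\begin{equation}\label{cartan}
 H=\bigsqcup_{l\in\Z}\,\bigsqcup_{m\geq0}R\,h(l,m)K^H
 \qquad\text{and}\qquad\eta\,h(l,m)=h(l,m)\,\eta_m.
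\end{equation}
The first statement is (3.4.2) of \cite{Fu}, and the second is immediate.

\item The unramified representation $\pi$ of $H$ is given in its Bessel model for a character $\Lambda$ of $L^\times$, and $B$ is its normalized spherical vector. Thus $B(1)=1$ and, with $S=\mat{a}{b/2}{b/2}{c}$,
$$
 B(t(\lambda)u(X)hk)=\Lambda(\lambda)\,\psi(\tr(SX))\,B(h)\qquad(h\in H,\ k\in K^H).
$$
In particular, $\Lambda$ is trivial on $\OF_L^\times$.

\item Let $K^{(1)}(\p^j)$ be the group of matrices in $\GL_2(\OF)$ with lower left entry in $\p^j$. The representation $\tau$ is realized in its Whittaker model $V_\tau$ for the character $x\mapsto\psi(-cx)$. Its central character $\omega_\tau$ is unramified and its conductor is $\p^n$, $n\geq2$. Thus (see \cite{Ca}) $V_\tau$ contains a $K^{(1)}(\p^n)$-invariant vector $W^{(0)}$ with $W^{(0)}(1)=1$, while
\begin{equation}\label{new}
 V_\tau\text{ has no non-zero }K^{(1)}(\p^{n-1})\text{-invariant vector.}
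\end{equation}
Let $\chi_0$ be an unramified character of $L^\times$ extending $\omega_\tau$, and put $\chi(\zeta)=\Lambda(\bar\zeta)^{-1}\chi_0(\bar\zeta)^{-1}$. We extend $W^{(0)}$ to $\GU(1,1;L)$ by the rule $W^{(0)}(\lambda g)=\chi_0(\lambda)W^{(0)}(g)$.
\end{enumerate}

\section{The section $W^\#$ and the zeta integral}\label{section-sec}
The compact groups chosen in \cite{PS2} are
$$
 K^\#(\P^n)=K^G\cap\begin{bmatrix}\OF_L^\times&\P^n&\OF_L&\OF_L\\
 \OF_L&\OF_L^\times&\OF_L&\OF_L\\\P&\P^n&\OF_L^\times&\OF_L\\
 \P^n&\P^n&\P^n&\OF_L^\times\end{bmatrix},
 \qquad K^\#(\p^n)=K^\#(\P^n)\cap H.
$$
For $k\in K^G$ we have
\begin{equation}\label{criterion}
 k\in K^\#(\P^n)\quad\Longleftrightarrow\quad k_{41},k_{42},k_{43}\in\P^n\ \text{ and }\ k_{31}\in\P.
\end{equation}
Indeed, the congruences on the second column follow from those on the fourth row and the relation $kJ\,{}^t\bar k=\mu(k)J$. The diagonal entries are then units, since their product is congruent to $\det k$ modulo $\P$. Observe that $K^\#(\P^n)$ contains $\eta$, as well as every element of $K^G$ congruent to $1$ modulo $\P^n$.

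For $s\in\C$ let $\xi_s$ be the character $p\mapsto|\zeta_p\bar\zeta_p\,\mu(p)^{-1}|^{3(s+1/2)}\chi(\zeta_p)$ of $P$. It is trivial on $P\cap K^G$. The section $W^\#(\,\cdot\,,s)$ of \cite{PS2} is the function on $G$ which is zero outside $PK^\#(\P^n)$ and satisfies
\begin{equation}\label{Wdef}
 W^\#(pk,s)=\xi_s(p)\,W^{(0)}(g_p)\qquad(p\in P,\ k\in K^\#(\P^n)).
\end{equation}
It is well defined because $g_p\in\OF_L^\times K^{(1)}(\p^n)$ for $p\in P\cap K^\#(\P^n)$, as one sees on dividing $g_p$ by its upper left entry. Conversely, (\ref{Wdef}) can only be consistent if $\chi_0$ is unramified, so nothing was lost by assuming this.

The group $\eta R\eta^{-1}$ lies in $P$. For $p=\eta t(\lambda)\eta^{-1}$ we have $\zeta_p=\bar\lambda$, $\mu(p)=\lambda\bar\lambda$ and $g_p=\lambda1_2$. For $p=\eta u(X)\eta^{-1}$ we have $\zeta_p=\mu(p)=1$ and $g_p=\mat{1}{c^{-1}\tr(SX)}{0}{1}$. Consequently, the function
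$$
 f_s(h)=W^\#(\eta h,s)B(h)\qquad(h\in H)
$$
is left $R$-invariant. It is also right $K^\#(\p^n)$-invariant. Furusawa's local integral is
\begin{equation}\label{Zdef}
 Z(s)=\int\limits_{R\backslash H}f_s(h)\,dh.
\end{equation}
The Haar measures on $H$ and $R$ give volume $1$ to $K^H$ and $R\cap K^H$. If $V_{l,m}$ denotes the volume of $R\backslash Rh(l,m)K^H$, then $V_{0,0}=1$, and (\ref{cartan}) gives
\begin{equation}\label{Zsum}
 Z(s)=\sum_{l\in\Z}\,\sum_{m\geq0}V_{l,m}\,I_{l,m},\qquad
 I_{l,m}=\int\limits_{K^H}f_s(h(l,m)k)\,dk.
\end{equation}
The values of the other $V_{l,m}$ will not be needed.

\vspace{1ex}
{\bf Remark:} As usual, $\mathrm{Re}(s)$ is taken large, so that (\ref{Zdef}) converges absolutely. We recall the reason. One has $B(h(l,m))=0$ for $l<0$ (\cite{Fu}, Lemma 3.4.4), and $\sum_{l,m\geq0}B(h(l,m))x^my^l$ is a rational function regular at the origin (\cite{Su}, Sect.\ 2). So $B(h(l,m))$ grows at most exponentially in $l+m$. The same is true of $V_{l,m}$, which is at most the index of $K^H\cap h(l,m)K^Hh(l,m)^{-1}$ in $K^H$. It is also true of $W^\#(h(l,m)\kappa,0)$, uniformly in $\kappa\in K^G$, by the moderate growth of the finitely many Whittaker functions involved. Passing from $0$ to $s$ multiplies this last quantity by $q^{-3(2m+l)s}$, which gives the convergence.

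\section{Averaging}\label{average-sec}
Let $\Delta=\{\delta\in\GL_2(\OF):\ \delta\equiv1\bmod\p^{n-1}\}$, with Haar measure of total mass $1$. We begin with two standard consequences of (\ref{new}).

\begin{lemma}\label{gl2}
\begin{enumerate}
 \item If $g,g'\in\GU(1,1;L)$ and $g'\in\GL_2(\OF_L)$, then
 $$
  \int\limits_\Delta W^{(0)}(g\delta g')\,d\delta=0.
 $$
 \item $W^{(0)}(\diag(\varpi^l,1))=0$ for every $l\neq0$.
\end{enumerate}
\end{lemma}
{\bf Proof:} i) Conjugation by $g'$ preserves $\GL_2(F)$, since $g'\in L^\times\GL_2(F)$, and it preserves congruences modulo $\P^{n-1}$. So $g'$ normalizes $\Delta$, and we may assume that $g'=1$ and $g\in\GL_2(F)$. The vector $\int_\Delta\tau(\delta)W^{(0)}\,d\delta$ is fixed by $\Delta$, and also by $K^{(1)}(\p^n)$, which normalizes $\Delta$. Since $\Delta K^{(1)}(\p^n)=K^{(1)}(\p^{n-1})$, it is zero by (\ref{new}).

ii) Call this value $w_l$. Right invariance under $\mat{1}{x}{0}{1}$ gives $w_l=\psi(-c\varpi^lx)w_l$ for all $x\in\OF$, so $w_l=0$ for $l<0$. The vector $W_1=\tau(\diag(\varpi,1))W^{(0)}$ is fixed by the group $\mat{\OF^\times}{\p}{\p^{n-1}}{\OF^\times}$. As $n\geq2$, the matrices $\mat{1}{x}{0}{1}$, $x\in\OF/\p$, represent the left cosets of this group in $K^{(1)}(\p^{n-1})$. Hence $\sum_x\tau(\mat{1}{x}{0}{1})W_1=0$ by (\ref{new}). Evaluating at $\diag(\varpi^l,1)$ with $l\geq0$, we obtain $q\,w_{l+1}=0$.\qed

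\vspace{2ex}
The next proposition is the main step.

\begin{proposition}\label{vanishing}
 Let $p\in P$, and let $\gamma\in K^G$ be congruent to $1$ modulo $\P$. Then
 $$
  \int\limits_{K^H}W^\#(p\gamma k,s)\,dk=0.
 $$
\end{proposition}
{\bf Proof:} For $\delta\in\Delta$, the matrix $\iota(\delta)$ lies in $P\cap K^H$ and is congruent to $1$ modulo $\P^{n-1}$. Therefore
$$
 \gamma\,\iota(\delta)-\iota(\delta)\,\gamma
 =(\gamma-1)(\iota(\delta)-1)-(\iota(\delta)-1)(\gamma-1)\equiv0\pmod{\P^n}.
$$
For $\kappa\in K^G$, the value $W^\#(p\kappa,s)$ depends only on $\kappa$ modulo $\P^n$. So, if we replace $k$ by $\iota(\delta)k$ and average over $\delta$, we get
$$
 \int\limits_{K^H}W^\#(p\gamma k,s)\,dk
 =\int\limits_{K^H}\int\limits_\Delta W^\#(p\,\iota(\delta)\,\gamma k,s)\,d\delta\,dk.
$$
Fix $k$. If $\gamma k\notin PK^\#(\P^n)$, then the inner integrand is zero, because $p\,\iota(\delta)\in P$. Otherwise $\gamma k\in p'K^\#(\P^n)$ for some $p'\in P$, and necessarily $p'\in K^G$. By (\ref{Wdef}), the inner integral is then
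$$
 \xi_s(p)\int\limits_\Delta W^{(0)}(g_p\,\delta\,g_{p'})\,d\delta,
$$
which vanishes by Lemma \ref{gl2} i).\qed

\section{Support and volume}\label{volume-sec}
The terms of (\ref{Zsum}) with $m=0$ are governed by the set
$$
 \Omega=\{k\in K^H:\ \eta k\in PK^\#(\P^n)\}.
$$

\begin{proposition}\label{support}
 We have $\Omega=T(\OF)K^\#(\p^n)$, and
 $$
  \vol(\Omega)=\frac{q-1}{q^{3(n-1)}(q+1)(q^4-1)}\Big(1-\Big(\frac L\p\Big)q^{-1}\Big)q^n.
 $$
\end{proposition}
{\bf Proof:} Since $\eta T\eta^{-1}\subset P$ and $\eta\in K^\#(\P^n)$, the set $\Omega$ contains $T(\OF)K^\#(\p^n)$. Conversely, let $k\in\Omega$, and write $\eta k=pk'$ with $p\in P\cap K^G$ and $k'\in K^\#(\P^n)$. The third row $vk$ of $\eta k$ is a unit multiple of the third row of $k'$. By (\ref{eigenrow}), after multiplying $k$ on the left by an element of $T(\OF)$, we may assume that
$$
 vk\in(\P,\ \P^n,\ 1,\ \OF_L).
$$
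The $j$-th entry of $vk$ is $k_{3j}-\bar\alpha k_{4j}$, so (\ref{basis}) gives
$$
 k_{31}\in\p,\qquad k_{32},k_{42}\in\p^n,\qquad k_{33}=1,\qquad k_{43}=0.
$$
The last two rows of $k$ are orthogonal for the symplectic form, which now says that $k_{41}=k_{32}k_{44}-k_{34}k_{42}\in\p^n$. Thus $k\in K^\#(\p^n)$ by (\ref{criterion}). This proves the first assertion, and shows that
\begin{equation}\label{quotient}
 \vol(\Omega)=\frac{[T(\OF):T(\OF)\cap K^\#(\p^n)]}{[K^H:K^\#(\p^n)]}.
\end{equation}

An element $t=t(\lambda)$ of $T(\OF)$ lies in $K^\#(\p^n)$ exactly when $t_{43}\in\p^n$. As $\bar\lambda=t_{33}-\bar\alpha t_{43}$ by (\ref{eigenrow}), this means that $\lambda\in\OF+\P^n$. So the numerator of (\ref{quotient}) is
$$
 \frac{\#(\OF_L/\P^n)^\times}{\#(\OF/\p^n)^\times}=\Big(1-\Big(\frac L\p\Big)q^{-1}\Big)q^n.
$$
Every primitive row vector in $\OF^4$ is part of a symplectic basis, so $K^H$ acts transitively on the $q^{3(n-1)}(q^4-1)/(q-1)$ points of $\mathbb{P}^3(\OF/\p^n)$. The stabilizer of $(0:0:0:1)$ maps onto $\GL_2(\OF/\p)$ by $k\mapsto\mat{k_{11}}{k_{13}}{k_{31}}{k_{33}}$. By (\ref{criterion}), $K^\#(\p^n)$ is the preimage of the upper triangular subgroup, which has index $q+1$. So the denominator of (\ref{quotient}) is $q^{3(n-1)}(q+1)(q^4-1)/(q-1)$.\qed

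\section{The local theorem}\label{main-sec}
We can now evaluate the terms of (\ref{Zsum}). By (\ref{cartan}),
$$
 f_s(h(l,m)k)=W^\#(h(l,m)\eta_mk,s)\,B(h(l,m))\qquad(k\in K^H).
$$
If $m\geq1$, then $\eta_m\equiv1$ modulo $\P$, and Proposition \ref{vanishing} gives $I_{l,m}=0$.

Let $m=0$. Since $h(l,0)\in P$, the function $k\mapsto f_s(h(l,0)k)$ on $K^H$ vanishes outside $\Omega=T(\OF)K^\#(\p^n)$. It is constant on $\Omega$, because $h(l,0)$ commutes with $T$, and $f_s$ is left $T$-invariant and right $K^\#(\p^n)$-invariant. As $\eta\in K^\#(\P^n)$, it follows that
$$
 I_{l,0}=\vol(\Omega)\,\xi_s(h(l,0))\,W^{(0)}(\diag(\varpi^l,1))\,B(h(l,0)).
$$
By Lemma \ref{gl2} ii), this is zero unless $l=0$. Hence $Z(s)=V_{0,0}I_{0,0}=\vol(\Omega)$. Together with Proposition \ref{support}, this establishes Theorem 1 in the following form.

\begin{theorem}\label{main}
 Let $\pi$, $B$ and $\tau$ be as in Section \ref{prelim-sec}, so that $\tau$ has unramified central character and conductor $\p^n$ with $n\geq2$. Let $W^\#$ be the section (\ref{Wdef}). Then
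 $$
  Z(s)=\vol\big(T(\OF)K^\#(\p^n)\big)
  =\frac{q-1}{q^{3(n-1)}(q+1)(q^4-1)}\Big(1-\Big(\frac L\p\Big)q^{-1}\Big)q^n
 $$
 for $\mathrm{Re}(s)$ large, and hence for all $s$ by analytic continuation.
\end{theorem}

{\bf Remark:} No condition was placed on the central character of $\pi$ or on the residue characteristic. The section, the measures and the resulting constant are those of \cite{PS2}. The argument above can therefore replace Sects.\ 4--6 of that paper, with no change to the global applications in its Sect.\ 7, which we do not repeat.

\end{document}
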